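\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sums of uniform random variables, $0<p<1$]{A short proof of the sharp
Khinchin inequality for sums of uniform random variables, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chasapis, Gurushankar and Tkocz proved that for $0<p<1$ the $p$-norm of a
weighted sum of independent symmetric uniform random variables is at least that
of a centred Gaussian with the same variance. We give a short proof based on
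integration by parts and the sign of the sixth cumulant. It treats all
exponents and coefficients at once, with no Fourier analysis and no numerical
integration.
\end{abstract}

\maketitle

\section{Introduction and results}

Khinchin-type inequalities, which go back to \cite{K}, compare different
moments of a weighted sum of independent random variables. Their best constants
tend to be hardest to find for moments of low order, where convexity is not
available. The standard tool in that range is the Fourier-analytic method of
Haagerup \cite{H}, in the form given to it by Nazarov and Podkorytov \cite{NP}.
This note shows that for uniform random variables and $0<p<1$ it can be replaced
by an elementary argument.

\subsection{Moments}
Throughout, $U_1,U_2,\dots$ are independent and uniform on $[-1,1]$, $Z$ is a
standard Gaussian random variable, and $\|Y\|_p=(\E|Y|^p)^{1/p}$. Denote by
$c_p$ the largest constant for which
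\begin{equation}\label{eq:khin}
\left\|\sum_{j=1}^n a_jU_j\right\|_p \geq c_p\left(\sum_{j=1}^n a_j^2\right)^{1/2}
\end{equation}
holds for all $n\geq1$ and all real $a_1,\dots,a_n$. Lata\l a and Oleszkiewicz
\cite{LO} showed that $c_p=\min\{\|U_1\|_p,\|Z\|_p/\sqrt3\}$ for $p\geq1$ (see
also \cite{ENT}). Chasapis, K\"onig and Tkocz \cite{CKT} found $c_p$ for
$-1<p<0$. The range in between was settled by Chasapis, Gurushankar and Tkocz,
and it is their main theorem that we reprove.

\begin{theorem}[\cite{CGT}]\label{thm:main}
For every $0<p<1$, we have $c_p=\|Z\|_p/\sqrt3$.
\end{theorem}

The proof in \cite{CGT} is, to our knowledge, the only earlier one. It reduces
the theorem to integral inequalities for powers of $|\frac{\sin t}{t}|$ and
verifies them by comparing distribution functions, with the help of a table of
numerical values and several numerical integrations. For $p\leq0.6$ it also
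needs an induction on $n$ with a strengthened hypothesis. The proof below has no
cases, and its only numerical inputs are $e^3>20$ and $\gamma<\log 2$, where
$\gamma=0.577\ldots$ is Euler's constant.

\subsection{Related methods}
The closest work in spirit is that of Tang and Tkocz \cite{TT}, who prove the
inequalities of Szarek and Ball without Fourier analysis by comparing moments
whose orders differ by two. In \cite[Section 5.1]{TT} they obtain such
comparisons from a replacement identity of Bara\'nski, Murawski, Nayar and
Oleszkiewicz \cite{BMNO}. Our starting point, Lemma \ref{lm:stein}, is a
comparison of the same kind, stated for tails instead of powers.

That lemma comes from Stein's method \cite{S}, and we do not claim it as new. It
says that the zero-bias transform of our sum is more peaked than the sum itself,
which also follows from the replacement rule of Goldstein and Reinert
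\cite[Lemma 2.1]{GR} and Birnbaum's theorem on peakedness \cite{Bi}. Stochastic
domination of the zero-bias transform was used by Arenas-Velilla and Joly
\cite{AJ} to derive sub-Gaussian bounds. Representing a functional by a positive
measure through a differential operator is a classical idea from the theory of
Chebyshev systems \cite{KS}. The contribution of this note is the particular
identity in Theorem \ref{thm:id} and its combination with the sixth cumulant.
None of the results just mentioned is assumed in the proof.

\subsection{Organisation of the paper}
Section \ref{sec:proof} deduces Theorem \ref{thm:main} from an integral identity
and a second moment bound. Section \ref{sec:lemmas} contains three elementary
lemmas. The identity is proved in Section \ref{sec:id} and the bound in Section
\ref{sec:second}.

\section{Proof of the main result}\label{sec:proof}

\subsection{Overview}
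Let $X$ be the sum, normalised to have variance one, and put
\[
\lambda=\frac{\E|X|}{\E|Z|}.
\]
The functional $h\mapsto\lambda\E h(|Z|)-\E h(|X|)$ vanishes on the two
functions $t$ and $t^2-1$. So does the differential operator
\[
Lh(t)=(1+t^2)h''(t)-2th'(t)+2h(t).
\]
As in Taylor's formula, the functional can therefore be written as
$\int Lh\,\dd\mu$ for some measure $\mu$. The key point is that $\mu$ is
\emph{nonnegative}. We then use three test functions. The constant $1$ gives the
mass of $\mu$, the sixth Hermite polynomial bounds its second moment, and $t^p$
gives the theorem.

\subsection{Details}
By homogeneity and symmetry, it is enough to consider positive $a_1,\dots,a_n$
with $\sum a_j^2=1$. We fix such coefficients for the rest of the paper and set
\[
X=\sqrt3\sum_{j=1}^n a_jU_j,
\]
so that $\E X^2=1$. With $\lambda$ and $L$ as above, the two steps are as
follows.

\begin{theorem}\label{thm:id}
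There is a nonzero nonnegative measure $\mu$ on $(0,\infty)$ such that
$\int t^r\,\dd\mu<\infty$ for all $r\geq-2$ and
\begin{equation}\label{eq:id}
\lambda\E h(|Z|)-\E h(|X|)=\int Lh\,\dd\mu
\end{equation}
whenever $h$ is a linear combination of powers $t^q$, $q\geq0$.
\end{theorem}

\begin{theorem}\label{thm:second}
This measure satisfies $\int t^2\,\dd\mu\leq5m$, where $m=\mu((0,\infty))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<p<1$. On powers, $L$ acts by
\begin{equation}\label{eq:powers}
Lt^q=(q-1)(q-2)t^q+q(q-1)t^{q-2}.
\end{equation}
Thus $h=1$ in \eqref{eq:id} gives $\lambda-1=2m$. For $h=t^p$, the last term in
\eqref{eq:powers} is negative and we drop it. By Jensen's inequality for
$\mu/m$ and Theorem \ref{thm:second},
\[
\lambda\E|Z|^p-\E|X|^p\leq(1-p)(2-p)\int t^p\,\dd\mu\leq(1-p)(2-p)5^{p/2}m.
\]
Lemma \ref{lm:gamma} below says that $(1-p)(2-p)5^{p/2}\leq2\E|Z|^p$. Hence
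\[
\lambda\E|Z|^p-\E|X|^p\leq2m\,\E|Z|^p=(\lambda-1)\E|Z|^p,
\]
that is, $\E|X|^p\geq\E|Z|^p$. This proves $c_p\geq\|Z\|_p/\sqrt3$.

Conversely, take $a_1=\dots=a_n=n^{-1/2}$ and let $n\to\infty$. Then $X$
converges to $Z$ in distribution, and the variables $|X|^p$ are uniformly
integrable because $\E X^2=1$. So $\E|X|^p\to\E|Z|^p$, and
$c_p\leq\|Z\|_p/\sqrt3$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:lemmas}

\subsection{Lemmas concerning sums of uniforms}

\begin{lemma}\label{lm:stein}
For every $t>0$, we have $\E\big[|X|(|X|-t)_+\big]\leq\PP(|X|>t)$.
\end{lemma}

\begin{proof}
We first recall a standard fact. Suppose that $Y=0$, or that $Y$ has an even
density $\rho$ which is nonincreasing on $[0,\infty)$. Then for every $b>0$,
\begin{equation}\label{eq:unimodal}
x\mapsto\PP(|Y+x|\leq b)\quad\text{is even and nonincreasing on $[0,\infty)$.}
\end{equation}
This is clear for $Y=0$, and otherwise the derivative is
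$\rho(x+b)-\rho(x-b)\leq0$ for almost every $x>0$. Divided by $2b$, the function
in \eqref{eq:unimodal} is the density of $Y+bU$, where $U$ is uniform on
$[-1,1]$ and independent of $Y$. Adding one summand at a time, we see that
\eqref{eq:unimodal} holds whenever $Y$ is a weighted sum of the $U_j$.

Now let $b_j=\sqrt3a_j$ and $Y_j=X-b_jU_j$. By \eqref{eq:unimodal},
\[
w_j(u)=\PP(|Y_j+b_ju|>t)
\]
is a nondecreasing function of $|u|$. The function
$\varphi(x)=\sgn(x)(|x|-t)_+$ is Lipschitz, with $\varphi'(x)=\mathbf1_{|x|>t}$
almost everywhere. Integrating by parts in $U_j$, we get
\[
\E\big[b_jU_j\varphi(X)\big]
=b_j^2\,\E\left[\frac{1-U_j^2}{2}\,w_j(U_j)\right]
\leq b_j^2\,\E\left[\frac{1-U_j^2}{2}\right]\E w_j(U_j)
=a_j^2\,\PP(|X|>t).
\]
The inequality is Chebyshev's: a nonincreasing and a nondecreasing function of
$|U_j|$ have nonpositive covariance. Sum over $j$ and note that
$X\varphi(X)=|X|(|X|-t)_+$.
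\end{proof}

\begin{lemma}\label{lm:hermite}
Let $H(x)=x^6-15x^4+45x^2-15$. Then $\E H(Z)=0$ and $\E H(X)>0$.
\end{lemma}

\begin{proof}
For a symmetric random variable $Y$ of variance one,
$\E H(Y)=\E Y^6-15\E Y^4+30$ is the sixth cumulant of $Y$. It equals
$15-45+30=0$ for $Z$, and $\frac{27}{7}-27+30=\frac{48}{7}$ for $\sqrt3U_1$.
The sixth cumulant is homogeneous of degree six and additive over independent
summands, so $\E H(X)=\frac{48}{7}\sum a_j^6$.
\end{proof}

\subsection{A lemma concerning Gaussian moments}

\begin{lemma}\label{lm:gamma}
For $0<p<1$, we have $(1-p)(1-\frac p2)5^{p/2}<2^{-p}<\E|Z|^p$.
\end{lemma}

\begin{proof}
Since $1-x\leq e^{-x}$ and $e^3>20$, the first expression is at most
$(5e^{-3})^{p/2}<2^{-p}$. Next, differentiate
$\E|Z|^p=2^{p/2}\Gamma(\frac{1+p}{2})/\Gamma(\frac12)$ at $p=0$ and use the
classical value $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma-2\log2$. This gives
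\[
\E\log|Z|=-\frac{\gamma+\log2}{2}>-\log2.
\]
By Jensen's inequality, $\E|Z|^p\geq e^{p\E\log|Z|}>2^{-p}$.
\end{proof}

\section{Integral identity: proof of Theorem \ref{thm:id}}\label{sec:id}

Let $f$ be the density of $|X|$, which is bounded and has bounded support. Let
$g(x)=\sqrt{2/\pi}\,e^{-x^2/2}$ be the density of $|Z|$, and put
$\delta=\lambda g-f$. For $t\geq0$ define
\[
I(t)=\int_t^\infty(x^2-1)\delta(x)\,\dd x,\qquad
J(t)=\int_t^\infty x\delta(x)\,\dd x,\qquad
D(t)=tI(t)+(1-t^2)J(t).
\]
We shall show that the required measure is
\[
\dd\mu(t)=\frac{D(t)}{(1+t^2)^2}\,\dd t.
\]
The functions $I$ and $J$ are locally Lipschitz, with $I'=(1-t^2)\delta$ and
$J'=-t\delta$ almost everywhere. Therefore $D$ is $C^1$, its derivative is
locally Lipschitz, and
\begin{equation}\label{eq:der}
D'=I-2tJ,\qquad D''=(1+t^2)\delta-2J\quad\text{a.e.}
\end{equation}

\emph{Step 1: behaviour at $0$ and $\infty$.}
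We have $I(0)=0$ because $\E X^2=\E Z^2=1$, and $J(0)=0$ by the choice of
$\lambda$. As $\delta$ is bounded, $I(t)=O(t)$ and $J(t)=O(t^2)$, whence
\begin{equation}\label{eq:zero}
D(t)=O(t^2),\qquad D'(t)=O(t)\qquad\text{as }t\to0.
\end{equation}
For the Gaussian density,
\begin{equation}\label{eq:gauss}
\int_t^\infty(x^2-1)g(x)\,\dd x=tg(t),\qquad\int_t^\infty xg(x)\,\dd x=g(t),
\end{equation}
so $D(t)=\lambda g(t)$ to the right of the support of $f$. Consequently $\mu$ is
nonzero, and $t^r$ is integrable with respect to it for all $r\geq-2$.

\emph{Step 2: positivity.}
By \eqref{eq:der}, $D'+tD=(1+t^2)(I-tJ)$. By \eqref{eq:gauss}, the Gaussian part
of $\delta$ contributes nothing to $I-tJ$. Thus, for $t>0$,
\[
I(t)-tJ(t)=\int_t^\infty\big(1-x(x-t)\big)f(x)\,\dd x
=\PP(|X|>t)-\E\big[|X|(|X|-t)_+\big],
\]
which is nonnegative by Lemma \ref{lm:stein}. It follows that $e^{t^2/2}D(t)$ is
nondecreasing. It vanishes at $t=0$, so $D\geq0$.

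\emph{Step 3: integration by parts.}
Substituting \eqref{eq:der} into the definition of $L$, we find that the terms
with $I$ and $J$ cancel and $LD=(1+t^2)^2\delta$ almost everywhere. Hence, for
$h(t)=t^q$ with $q\geq0$,
\[
\left(\frac{h'D-hD'}{1+t^2}\right)'
=\frac{D\,Lh-h\,LD}{(1+t^2)^2}
=\frac{D\,Lh}{(1+t^2)^2}-h\delta\qquad\text{a.e. on }(0,\infty).
\]
The function being differentiated is locally Lipschitz on $(0,\infty)$. It is
$O(t^{q+1})$ as $t\to0$ by \eqref{eq:zero}, and it tends to $0$ as $t\to\infty$
because $D=\lambda g$ for large $t$. Integrating over $(0,\infty)$, we obtain
\[
\int Lh\,\dd\mu=\int_0^\infty h(t)\delta(t)\,\dd t=\lambda\E h(|Z|)-\E h(|X|).
\]
By linearity, this proves \eqref{eq:id}.\hfill$\square$

\section{Second moment bound: proof of Theorem \ref{thm:second}}\label{sec:second}

Let $H$ be the even polynomial from Lemma \ref{lm:hermite}. By
\eqref{eq:powers}, $Lt^6=20t^6+30t^4$, $Lt^4=6t^4+12t^2$ and $Lt^2=L1=2$, so
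\[
\frac{1}{20}LH(t)=t^6-3t^4-9t^2+3=(t^2-5)^2(t^2+7)+36(t^2-5)+8\geq36(t^2-5).
\]
Since $\mu$ is nonnegative, \eqref{eq:id} and Lemma \ref{lm:hermite} yield
\[
720\int(t^2-5)\,\dd\mu\leq\int LH\,\dd\mu=\lambda\E H(Z)-\E H(X)<0.
\]
This proves Theorem \ref{thm:second}, and with it Theorem
\ref{thm:main}.\hfill$\square$

\begin{remark}
The identity $\lambda=1+2m>1$ recovers the case $p=1$ from \cite{LO}. Moreover,
using only the first inequality of Lemma \ref{lm:gamma} in Section
\ref{sec:proof}, we get a bound with a deficit term:
\[
\E|X|^p-\E|Z|^p\geq\big(\E|Z|^p-2^{-p}\big)\left(\frac{\E|X|}{\E|Z|}-1\right)>0,
\qquad0<p<1.
\]
In particular, no nonzero finite sum attains equality in \eqref{eq:khin} for
$0<p<1$.
\end{remark}

\end{document}
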